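# A sum of two squares and the Euler number of an almost-Riemannian surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrachev, Boscain, Charlot, Ghezzi and Sigalotti proved that the bundle $E$ defining a generic oriented almost-Riemannian structure on a compact oriented surface satisfies $e(E)=\chi(M^+)-\chi(M^-)+\tau$. We deduce this from the factorization $X^2+Y^2=(X-iY)(X+iY)$, where $(X,Y)$ is an orthonormal frame. The proof uses no normal forms and makes no computation at tangency points. We also give a short, independent proof of their Gauss–Bonnet formula.

## 1. Introduction

### The theorem

Let $M$ be a compact oriented surface without boundary. An *oriented almost-Riemannian structure* $\mathcal S$ on $M$ consists of an oriented Euclidean bundle $E\to M$ of rank two and a smooth bundle map $f:E\to TM$ such that the module of vector fields $\Delta=\{f\circ\sigma:\sigma\in\Gamma(E)\}$ is bracket generating. In particular, $f_q\neq0$ for every $q\in M$. Put
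$$
M^\pm=\{\pm\det f>0\},\qquad Z=\{\det f=0\}.
$$
For $q\in Z$, the space $\Delta(q)=f(E_q)$ is a line.

Let $\Delta_2=\Delta+[\Delta,\Delta]$ and $\Delta_3=\Delta_2+[\Delta,\Delta_2]$. A point $q\in Z$ is a *Grushin point* if $\Delta_2(q)=T_qM$, and a *tangency point* otherwise. The generic hypothesis of [1] is:

**(H0)** (i) $Z$ is an embedded one-dimensional submanifold; (ii) tangency points are isolated; (iii) $\Delta_3(q)=T_qM$ for all $q$.

Under (H0), $Z$ is the common boundary of $M^+$ and $M^-$ (we recall why in §2.1). Orient it as the boundary of $M^+$.

Fix an auxiliary smooth Riemannian metric on $M$. Let $t$ be the positive unit tangent vector of $Z$, and let $\theta:Z\to\mathbb R/\pi\mathbb Z$ be the oriented angle from $t$ to the line $\Delta$. The *number of revolutions* of $\Delta$ along $Z$, defined in [1, §3], is the degree of $\theta$, summed over the components of $Z$. Equivalently,
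$$
\tau(\mathcal S)=\deg\big(e^{2i\theta}:Z\to S^1\big).
$$

The main theorem of [1] computes the Euler number $e(E)$.

**Theorem 1** ([1, Theorem 1]). *If $\mathcal S$ satisfies (H0), then*
$$
e(E)=\chi(M^+)-\chi(M^-)+\tau(\mathcal S).
$$

### Previous proofs

The proof in [1] constructs a unit section of $E$ on both sides of $Z$. Using the normal forms of [2] and the preparation theorem, it shows that the section extends across Grushin points and computes its index at each tangency point. It then extends the section over $M$ and applies Hopf's index formula to $M^+$ and $M^-$.

Formulas of this type go back to Quine's theorem on folds and cusps [8]. Saji, Umehara and Yamada obtained one for coherent tangent bundles as a Gauss–Bonnet formula [9]. In [10] they gave a topological proof for homomorphisms $TM\to E$ with Morin singularities, in all even dimensions. Applied to the adjugate of $f$, the two-dimensional case gives Theorem 1, once the signs of their $A_3$-points are matched with those of the tangency points. Their proof constructs a vector field adapted to the singular strata and computes the indices of its image in $E$, stratum by stratum.

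The arguments of [1] and [10] are the most direct ones I know. Both build a section adapted to $Z$ and then analyse it at the tangency points, using their nondegeneracy.

### What is new

The proof in §2 removes both steps. The complex linear and antilinear parts of $f$ are already global sections of line bundles, and **neither vanishes anywhere on $Z$**. Two identities of linear algebra reduce the theorem to one line of zero counting. The same line gives a formula for every oriented almost-Riemannian structure, generic or not (§3).

The ingredients are classical. Counting the zeros of the linear and antilinear parts of a differential is familiar from harmonic maps (Eells and Wood [6]). Encoding a line field by its square goes back to Hopf's work on umbilics. The last equality in (3) below is the Poincaré–Hopf theorem for line fields, which Albers and Benedetti [3] use to count conformal points on surfaces with boundary. The contribution here is to combine these ideas into a proof of Theorem 1, which to my knowledge has not been done before.

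For completeness, §4 proves the other theorem of [1], the Gauss–Bonnet formula. Sections 3 and 4 are not needed for Theorem 1.

## 2. Proof of Theorem 1

### 2.1. Background

**The two sides of $Z$.** We first check the fact used above to orient $Z$. Locally $\det f=\omega(X,Y)$, where $\omega$ is the auxiliary area form and $(X,Y)$ is the image of a positive orthonormal frame of $E$. At a Grushin point $q$, rotate the frame so that $Y(q)=0$. Then
$$
X(\det f)(q)=\omega(X,[X,Y])(q)\ne0,
$$
so $\det f$ changes sign at $q$. By (i), every point of $Z$ has a disc neighbourhood that $Z$ cuts into two halves, and $\det f$ has constant sign on each half. By (ii), the disc contains a Grushin point, so the two signs are opposite.

Thus $M^+\cup Z$ and $M^-\cup Z$ are compact surfaces with boundary $Z$. Since $Z$ is a union of circles, $\chi(M)=\chi(M^+)+\chi(M^-)$.

**Counting zeros.** Let $N$ be a compact oriented surface, and let $s$ be a continuous section of a complex line bundle $L\to N$ with no zeros on $\partial N$. Write $\#_N(s)$ for the sum of the indices of its zeros, after a small perturbation making them isolated. This integer depends only on the homotopy class of $s|_{\partial N}$ among nowhere-zero sections. If $\partial N=\emptyset$, it equals $e(L)$. We use three textbook facts (see [5, 7]).

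* **(A)** $\#_N(s\otimes s')=\#_N(s)+\#_N(s')$, since winding numbers add under multiplication. In particular, $e(L\otimes L')=e(L)+e(L')$ on a closed surface.
* **(B)** (Poincaré–Hopf.) If a vector field $v$ is a positive tangent vector of $\partial N$ at each boundary point, so that $-iv$ points outward, then $\#_N(v)=\chi(N)$. In particular, $e(TM)=\chi(M)$.
* **(C)** (Argument principle.) For a function $u:N\to\mathbb C$ without zeros on $\partial N$, we have $\#_N(u)=\deg(u/|u|:\partial N\to S^1)$.

### 2.2. The proof

Regard $E$ and $T=TM$ as Hermitian line bundles, with $i$ acting as the positive rotation by a right angle. For a unit vector $\sigma\in E_q$, put $X=f(\sigma)$ and $Y=f(i\sigma)$. Then
$$
2f(z\sigma)=z\,(X-iY)+\bar z\,(X+iY)\qquad(z\in\mathbb C). \tag{1}
$$
Replacing $\sigma$ by $c\sigma$, with $|c|=1$, therefore multiplies $X-iY$ by $c$ and $X+iY$ by $c^{-1}$. Hence
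$$
a=\sigma^{*}\otimes(X-iY),\qquad b=\sigma\otimes(X+iY)
$$
are well-defined global sections of $E^*\otimes T$ and $E\otimes T$. Here $\sigma^*$ is the complex dual basis of $\sigma$, and tensor products are over $\mathbb C$.

*Where the zeros lie.* Since $f_q\ne0$, the sections $a$ and $b$ have no common zero. Moreover,
$$
|a|^2-|b|^2=4\langle iX,Y\rangle=4\det f .
$$
So all zeros of $a$ lie in $M^-$, and all zeros of $b$ lie in $M^+$.

*The product along $Z$.* The product $a\otimes b=X^2+Y^2$ is a section of $T\otimes T$, where $X^2$ means $X\otimes X$. At a point of $Z$ we have $X=\lambda e^{i\theta}t$ and $Y=\mu e^{i\theta}t$, with $\lambda,\mu$ real and not both zero. Thus
$$
a\otimes b=(\lambda^2+\mu^2)\,e^{2i\theta}\,t^2\qquad\text{on }Z. \tag{2}
$$

*The count.* Let $N=M^+\cup Z$. Extend $e^{2i\theta}$ to any function $u:N\to\mathbb C$, and $t$ to any vector field $v$ on $N$. Then
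$$
e(E)+\chi(M)=\#_M(b)=\#_N(b)=\#_N(a\otimes b)=\#_N(u\,v^2)=\tau(\mathcal S)+2\chi(N). \tag{3}
$$
The five equalities hold, in order, because:

1. $b$ is a section of $E\otimes T$;
2. $b$ has no zeros outside the interior of $N$;
3. $a$ has no zeros in $N$;
4. by (2), the two sections agree on $\partial N$ up to a positive factor;
5. $\#_N(u)=\tau(\mathcal S)$ by (C) and $\#_N(v)=\chi(N)$ by (B), and the counts add by (A).

Since $\chi(N)=\chi(M^+)$, subtracting $\chi(M)=\chi(M^+)+\chi(M^-)$ from (3) proves Theorem 1. ∎

## 3. Dropping genericity

Hypothesis (H0) served only to show that $Z$ is a smooth curve bounding both $M^+$ and $M^-$. Whenever that holds, so does Theorem 1, even if $\Delta$ is tangent to $Z$ to high order or along whole arcs. There is also a version with no assumption on $Z$.

Let $f:E\to TM$ be any continuous bundle map with $f_q\ne0$ for all $q$. The sets $C^+=\{b=0\}$ and $C^-=\{a=0\}$ consist of the points where $f$ is conformal and respectively preserves or reverses orientation. They are compact and disjoint. Elsewhere, $f$ maps the unit circle to a noncircular ellipse, possibly a segment. Let $\ell$ be the line field of major axes. On $Z$ it is the image of $f$.

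**Proposition 2.** *Let $N\subset M$ be a compact subsurface with smooth boundary that contains $C^+$ in its interior and is disjoint from $C^-$. Such an $N$ always exists. If $\tau(\ell,\partial N)$ is the number of revolutions of $\ell$ along $\partial N$, then*
$$
e(E)=2\chi(N)-\chi(M)+\tau(\ell,\partial N).
$$

*Proof.* For existence, take a regular superlevel set of a smooth function equal to $1$ on $C^+$ and $0$ on $C^-$.

Outside $C^+\cup C^-$, the length of (1) is maximal over $|z|=1$ exactly when its two summands point in the same direction. That direction spans $\ell$, and the product of the summands is $a\otimes b$. So along $\partial N$ the section $a\otimes b$ is a positive multiple of $e^{2i\theta}t^2$, where now $t$ is the positive unit tangent of $\partial N$ and $\theta$ is the angle from $t$ to $\ell$. The count (3) applies unchanged. ∎

## 4. The Gauss–Bonnet formula

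Assume (H0) again. On $M\setminus Z$, let $K$ be the curvature of the metric that makes $f$ an isometry, and let $dA_s$ be the push-forward of the area form of $E$. Let $d$ be the almost-Riemannian distance: the infimum of $\int|w(s)|\,ds$ over paths with $\dot\gamma=f(w)$ joining two points. Put $M_\varepsilon=\{d(\cdot,Z)>\varepsilon\}$.

The statement of the formula involves the normal forms of [2], which we quote. Around each point of $Z$ there are centred coordinates and an orthonormal frame of $E$ whose image is $(\partial_x,\ g\,\partial_y)$, where

* at a Grushin point, $g=xe^{\phi(x,y)}$ with $\phi(0,y)=0$;
* at a tangency point, $g=(y-x^2\psi(x))e^{\xi(x,y)}$ with $\psi(0)>0$.

The functions $\phi,\psi,\xi$ are smooth. Choose such coordinates at each of the finitely many tangency points, and let $B$ be the union of the boxes $[-\delta_1,\delta_1]\times[-\delta_2,\delta_2]$.

**Theorem 3** ([1, Theorem 2]). *For every choice of these coordinates,*
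$$
\lim_{\delta_1\to0}\ \lim_{\delta_2\to0}\ \lim_{\varepsilon\to0}\int_{M_\varepsilon\setminus B}K\,dA_s=2\pi e(E).
$$

In [1] this is deduced from Theorem 1 and a Gauss–Bonnet theorem for almost-Riemannian domains with boundary [4]. We use neither. Instead we compare two connections, as in Chern–Weil theory. The cancellation between the two sides of $Z$ in Step 2 is the idea of [2, 4].

*Proof.* **Step 1: reduction to a boundary integral.** Let $\nabla$ be the Levi-Civita connection, transported by $f$ to $E|_{M\setminus Z}$. Let $\nabla^0$ be a smooth metric connection on all of $E$. In a positive orthonormal frame, put $\alpha=\langle\nabla\sigma_2,\sigma_1\rangle$ and $\alpha^0=\langle\nabla^0\sigma_2,\sigma_1\rangle$.

The forms $\eta=\alpha-\alpha^0$ and $\Omega=d\alpha^0$ do not depend on the frame. The structure equation and the Chern–Weil formula for the Euler number give
$$
K\,dA_s=\Omega+d\eta\quad\text{on }M\setminus Z,\qquad \int_M\Omega=2\pi e(E).
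$$
In either normal form the metric is $dx^2+g^{-2}dy^2$, so
$$
\alpha=\pm\,\partial_x(1/g)\,dy, \tag{4}
$$
with a sign that is constant on the chart.

Fix $\delta_1$ small. Take $\delta_2$ so small that the boxes are disjoint and $Z$ meets the boundary of each box only at two interior points of its top side. We apply Stokes' theorem on $M_\varepsilon\setminus B$. Its boundary consists of $\Gamma_\varepsilon=\{d(\cdot,Z)=\varepsilon\}\setminus\operatorname{int}B$ and $\partial B\cap M_\varepsilon$.

**Step 2: the integral over $\Gamma_\varepsilon$ tends to zero.** Near the centre of a Grushin chart, the unique shortest path from $(x,y)$ to $Z$ is the horizontal segment. So $d(\cdot,Z)=|x|$ there, and the horizontal segments do not depend on the chart.

The set $Z\setminus\operatorname{int}B$ is compact and consists of Grushin points. Hence, for small $\varepsilon$, finitely many fixed horizontal segments cut the strip $\{d(\cdot,Z)\le\varepsilon\}\setminus\operatorname{int}B$ into pieces of the form
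$$
\{|x|\le\varepsilon,\ h_0(x)\le y\le h_1(x)\},
$$
each in a Grushin chart. The graph of the smooth function $h_j$ is either a cut or part of the top side of a box. A top side is an integral curve of a field in $\Delta$, so it crosses $Z$ in the direction $\Delta=\mathbb R\partial_x$. In both cases $h_j'(0)=0$, and therefore $h_j(\varepsilon)-h_j(-\varepsilon)=O(\varepsilon^3)$.

Since $\phi(0,y)=0$, the function $1/g-1/x$ is smooth. By (4), $\eta$ is $\pm x^{-2}dy$ plus a smooth form. The two sides $x=\pm\varepsilon$ of a piece are traversed in opposite directions. The smooth form therefore contributes $O(\varepsilon)$, and the singular term contributes
$$
\pm\,\varepsilon^{-2}\big[(h_1-h_0)(\varepsilon)-(h_1-h_0)(-\varepsilon)\big]=O(\varepsilon).
$$

**Step 3: the boxes.** By (4), $\alpha$ vanishes along the horizontal sides of a box. It is smooth along the vertical sides, which miss $Z$. As $\varepsilon\to0$, the term $-\alpha^0$ of $\eta$ contributes $\int_B\Omega$, because $\partial B$ is traversed with reversed orientation. Together with $\int_{M\setminus B}\Omega$, this gives $2\pi e(E)$. Hence
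$$
\lim_{\varepsilon\to0}\int_{M_\varepsilon\setminus B}K\,dA_s
=2\pi e(E)+\sum_{\text{boxes}}\pm\int_{-\delta_2}^{\delta_2}\Big[\partial_x(1/g)\Big]_{x=-\delta_1}^{x=\delta_1}\,dy .
$$
Since $g(\pm\delta_1,0)\ne0$, the integrands stay bounded as $\delta_2\to0$, and the sum tends to zero. So the two inner limits already give $2\pi e(E)$ for every small $\delta_1$. ∎

On a connected $M$, an oriented plane bundle is trivial exactly when its Euler number vanishes. Theorems 1 and 3 therefore also give the trivializability criteria of [1]: $E$ is trivial if and only if $\chi(M^+)-\chi(M^-)+\tau(\mathcal S)=0$, if and only if the total curvature in Theorem 3 is zero.
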